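\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=21.5cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sphere}{\mathbb S}

\title[A Short Proof of the Second Gap with Constant Cubic Trace]{A Short Proof of the Second Gap and Rigidity Theorem with Constant Cubic Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge--Tan--Yan--Zhang and Guan proved that a closed minimal hypersurface \(M^n\) of the unit sphere, whose shape operator \(h\) has constant \(S=\tr h^2>n\) and constant \(\tr h^3\), satisfies \(S\geq2n\), with equality exactly for the minimal Cartan hypersurfaces. We give a short proof. For \(n<S\leq2n\), one integral is shown to be at least \(n+4\) times, and at most \(n+3\) times, the same nonnegative quantity. The gap and the rigidity follow together.
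\end{abstract}

\maketitle

\section{Introduction}

Consider a closed minimal hypersurface \(M^n\) of \(\sphere^{n+1}(1)\) with shape operator \(h\), and put \(f_k=\tr h^k\) and \(S=f_2\). Its scalar curvature is \(n(n-1)-S\). According to Chern's conjecture, the constants that occur as \(S\) in a given dimension form a discrete set. The minimal isoparametric hypersurfaces realize the values \(0,n,2n,3n,5n\) \cite{Munzner}. Simons \cite{Simons} showed that nothing lies between the first two, and \(S=n\) characterizes the Clifford hypersurfaces \cite{CdCK,Lawson}. The second gap problem is to exclude the interval \((n,2n)\).

The first gap above \(n\) was found by Peng--Terng \cite{PT}, who also solved the problem for \(n=3\). Chang \cite{Chang} finished the classification in that dimension. For \(n\geq4\), the lower bound was raised to \(\frac43n\) by Yang--Cheng \cite{YC}, to \(\frac{10}7n\) by Suh--Yang \cite{SY}, to \(\frac{85}{59}n\) by Chen \cite{Chen}, to \(\frac32n\) by Cheng--Li--Wei--Yin \cite{CLWY}, and to \(\frac85n\) by Li--Xu--Xu--Zhao \cite{LXXZ}.

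More is known when \(f_3\) is constant as well. Yang--Cheng \cite{YC} reached \(\frac53n\), Cheng--Wei--Yamashiro \cite{CWY} reached \(1.8252n-0.712898\) for \(n\geq5\), and He--Xu--Zhao \cite{HXZ} classified the case \(n=4\). The sharp bound and its equality case were then obtained by Ge--Tan--Yan--Zhang \cite{GTYZ} and by Guan \cite{Guan}. The purpose of this paper is to prove their theorem more simply.

Hypersurfaces are assumed connected and may have self-intersections. For a one-sided hypersurface, the hypothesis on \(f_3\) refers to the double cover on which a unit normal is defined.

\begin{theorem}[\cite{GTYZ,Guan}]\label{thm:main}
Let \(x:M^n\to\sphere^{n+1}(1)\), \(n\geq3\), be a minimal immersion of a closed connected manifold, with \(S\) and \(f_3\) constant and \(S>n\). Then \(S\geq2n\).

Moreover, \(S=2n\) if and only if \(x(M)\) is congruent to a minimal Cartan isoparametric hypersurface with three principal curvatures. In that case \(n\in\{3,6,12,24\}\), and if \(n\neq3\), then \(x\) is an embedding.
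\end{theorem}

The Cartan hypersurfaces are the tubes around the standard projective planes \(\mathbb FP^2\subset\sphere^{3m+1}(1)\), where \(\mathbb F=\mathbb R,\mathbb C,\mathbb H,\mathbb O\) and \(m=1,2,4,8\). The minimal tube has principal curvatures \(0\) and \(\pm\sqrt3\), all of multiplicity \(m\).

Here is the plan of the proof. Assume \(n<S\leq2n\), put \(s=\frac{S-n}n\) and \(c=\frac{f_3}{2S}\), and let \(r_1,\dots,r_n\) be the eigenvalues of
\begin{equation}\label{eq:r}
r=h^3-\Big(2+\frac s4\Big)c\,h^2-(1+2s)h.
\end{equation}
We define an explicit function \(E\geq0\), which can vanish only if \(s=1\) and \(c=0\), and we prove
\begin{equation}\label{eq:chain}
(n+4)\int_ME\ \leq\ \int_M\sum_{i,j}(r_i+r_j)^2\ \leq\ (n+3)\int_ME.
\end{equation}
Hence \(E\) and \(r\) vanish, so that \(S=2n\) and \(h^3=3h\). The left inequality comes from comparing the \(n\times n\) matrix \((h_{iijj})\) with a model matrix whose diagonal is \((r_i)\). The right one comes from a Weitzenb\"ock formula for \(r\).

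\begin{remark}
The idea of combining a lower bound for \(|\nabla^2h|^2\) with a Weitzenb\"ock formula for a divergence-free cubic polynomial in \(h\) is due to \cite{GTYZ,Guan}. Lemma~\ref{lem:w} is a form of the maximum principle argument in \cite{GTYZ}. Lemma~\ref{lem:cubic} uses the sum-of-squares identity in the proof of \cite[Proposition~2.3]{GTYZ}, now for an arbitrary cubic. Our model matrix is adapted from the test tensors of these two papers, which build on \cite{PT,YC,CWY}. In \cite{Guan} the cubic already matches the trace of the test tensor up to multiples of \(h\) and the identity.

What is new is the choice \eqref{eq:r}, its use without modification in both estimates, and the resulting comparison \eqref{eq:chain}. The proof in \cite{GTYZ} starts from the Yang--Cheng bound \(S\geq\frac53n\) and ends with a positivity analysis of several polynomials in up to three parameters. The proof in \cite{Guan} needs a bound for differences of principal curvatures, a covariance identity, a reduction to the endpoint \(S=2n\), and a convexity argument. Both compute with trace-free four-tensors and with a weight depending on \(f_3^2/S^3\). None of these steps is needed here. We quote only the identities of Simons and Peng--Terng, Okumura's inequality, and Cartan's classification.
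\end{remark}

Section~\ref{sec:identities} contains the identities and the two lemmas. The left and right inequalities of \eqref{eq:chain} are proved in Sections~\ref{sec:fourth} and~\ref{sec:algebra}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Curvature identities and two lemmas}\label{sec:identities}

In Sections~\ref{sec:identities}--\ref{sec:algebra}, \(M\) is as in Theorem~\ref{thm:main}, has a global unit normal, and satisfies \(n<S\leq2n\). We use the constants
\[
s=\frac{S-n}{n}\in(0,1],\qquad c=\frac{f_3}{2S},\qquad D=S(S-n)=snS>0.
\]
Covariant derivatives are denoted by \(h_{ijk}=\nabla_kh_{ij}\) and \(h_{ijkl}=\nabla_l\nabla_kh_{ij}\). Both are symmetric in \(i,j,k\) by the Codazzi equation. Components are evaluated in an orthonormal basis of eigenvectors of \(h\), with eigenvalues \(\lambda_i\). By the Gauss equation, \(R_{ijij}=1+\lambda_i\lambda_j\) for \(i\neq j\). For a symmetric two-tensor \(b\), the Ricci identity is
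\begin{equation}\label{eq:ricci}
b_{ijkl}-b_{ijlk}=\sum_m(b_{im}R_{mjkl}+b_{mj}R_{mikl}).
\end{equation}
As usual, let
\[
A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2,\qquad B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2.
\]
Every minimal hypersurface of the unit sphere with constant \(S\) satisfies the identities of Simons \cite{Simons} and Peng--Terng \cite{PT}:
\begin{gather}
\Delta h=(n-S)h,\qquad |\nabla h|^2=D,\label{eq:simons}\\
|\nabla^2h|^2=(S-2n-3)D+3(A-2B).\label{eq:PT}
\end{gather}
Okumura's inequality \cite{Okumura} states that \(f_3^2\leq\frac{(n-2)^2}{n(n-1)}S^3\) whenever \(\sum_i\lambda_i=0\). As \(S\leq2n\), it implies
\begin{equation}\label{eq:okumura}
c^2\leq\frac{n-2}{2}.
\end{equation}

As in \cite{YC}, put
\[
\varphi_i=\lambda_i^2-2c\lambda_i-(1+s),\qquad f=\sum_i\varphi_i^2.
\]
The vectors \((1,\dots,1)\), \((\lambda_i)\) and \((\varphi_i)\) are mutually orthogonal. Therefore
\begin{equation}\label{eq:f}
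f=\sum_i\lambda_i^2\varphi_i=f_4-(1+s+4c^2)S.
\end{equation}

The Hessians of \(f_1,f_2,f_3\) vanish. For each \(j\), this says that
\begin{equation}\label{eq:hessians}
\sum_ih_{iijj}=0,\qquad
\sum_i\lambda_ih_{iijj}=-\sum_{i,k}h_{ijk}^2,\qquad
\sum_i\lambda_i^2h_{iijj}=-2\sum_{i,k}\lambda_ih_{ijk}^2.
\end{equation}
Summing the last equation over \(j\) and using \eqref{eq:simons}, we get \(\sum_{i,j,k}\lambda_ih_{ijk}^2=cD\). Then \eqref{eq:hessians} gives
\begin{equation}\label{eq:moments}
\begin{aligned}
\sum_{i,j}\lambda_ih_{iijj}&=-D,&\qquad \sum_{i,j}\lambda_i\lambda_jh_{iijj}&=-cD,\\
\sum_{i,j}\lambda_i\lambda_j^2h_{iijj}&=-A,&\qquad \sum_{i,j}\lambda_i^2\lambda_jh_{iijj}&=-2B.
\end{aligned}
\end{equation}
By \eqref{eq:ricci}, \(h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j)\). Multiply this by \(\lambda_i^2\lambda_j\) and sum to obtain
\begin{equation}\label{eq:A-2B}
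A-2B=Sf_4-f_3^2-S^2=Sf+(1+s)D.
\end{equation}

We introduce two smooth functions,
\[
W=A+2B-3c^2D,\qquad w=\frac15\big[(1+s+c^2)D-2nf\big].
\]
For every real number \(a\), expansion of the square gives
\begin{equation}\label{eq:square}
\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-3a)^2h_{ijk}^2=3W+9(c-a)^2D.
\end{equation}
The case \(a=c\) shows that \(W\geq0\).

\begin{lemma}\label{lem:w}
We have \(0\leq5w\leq(2+c^2)D\) on \(M\), and \(\int_MW\leq\int_Mw\).
\end{lemma}

\begin{proof}
By \eqref{eq:simons}, \(\Delta f_4=4(2A+B)-4(S-n)f_4\). Write \(4(2A+B)=5(A+2B)+3(A-2B)\) and use \eqref{eq:f} and \eqref{eq:A-2B}. Since \(4n-S\geq2n\), we find
\[
\Delta f=5W+(4n-S)f-(1+s+c^2)D\geq5(W-w).
\]
Integration proves the last assertion. At a maximum of \(f\) we get \(w\geq W\geq0\), and such a point is a minimum of \(w\). The upper bound for \(w\) holds because \(f\geq0\) and \(s\leq1\).
\end{proof}

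\begin{lemma}\label{lem:cubic}
Let \(r=h^3-3ah^2-3bh\), where \(a\) and \(b\) are real constants. Then
\[
\int_Mn|r|^2\leq\int_M\Big\{(\tr r)^2+\langle r,h\rangle^2+(a^2+b)\big[3W+9(c-a)^2D\big]\Big\}.
\]
\end{lemma}

\begin{proof}
Put \(\beta=a^2+b\) and \(y_i=\lambda_i-a\), and let \(r_i\) be the eigenvalue of \(r\) corresponding to \(\lambda_i\). The tensor \(r\) differs from \((h-aI)^3-3\beta h\) by a constant multiple of \(I\), so
\[
r_{ijk}=p_{ij}h_{ijk},\qquad p_{ij}=y_i^2+y_iy_j+y_j^2-3\beta.
\]
Constancy of \(f_1,f_2,f_3\) gives \(\sum_j\lambda_j^lh_{ijj}=0\) for \(l=0,1,2\). Since \(p_{ij}\) is quadratic in \(\lambda_j\), it follows that \(\sum_jr_{ijj}=0\). By \eqref{eq:ricci}, the vector field \(X_k=\sum_{i,j}r_{ij}r_{ikj}\) therefore satisfies
\begin{equation}\label{eq:div}
\begin{aligned}
\operatorname{div}X&=\sum_{i,j,k}r_{ijk}r_{ikj}+\sum_{i,k}r_i(r_i-r_k)(1+\lambda_i\lambda_k)\\
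&=\sum_{i,j,k}p_{ij}p_{ik}h_{ijk}^2+n|r|^2-(\tr r)^2-\langle r,h\rangle^2.
\end{aligned}
\end{equation}
In the last sum, \(p_{ij}p_{ik}\) can be averaged over the cyclic permutations of \(i,j,k\). For fixed \(i,j,k\), write
\[
e=y_i+y_j+y_k,\qquad \sigma=y_iy_j+y_jy_k+y_ky_i,\qquad K=e^2-\sigma-3\beta.
\]
Then \(p_{ij}=K-ey_k\), and similarly for the other two pairs. Hence the average is
\[
K^2-\frac23Ke^2+\frac13e^2\sigma=\Big(K-\frac{e^2}2\Big)^2+\frac{e^4}{12}-\beta e^2\geq-\beta e^2.
\]
Now integrate \eqref{eq:div} and apply \eqref{eq:square}.
\end{proof}

\section{The fourth-order estimate}\label{sec:fourth}

From now on \(r\) is the tensor \eqref{eq:r}. With \(\varepsilon=\frac14sc\), its eigenvalues are
\[
r_i=\varphi_i\lambda_i-\varepsilon\lambda_i^2-s\lambda_i.
\]
In particular,
\begin{equation}\label{eq:trace}
(\tr r)^2=\varepsilon^2S^2=\frac{1+s}{16}\,sc^2D\leq\frac18sc^2D.
\end{equation}
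The two functions compared in \eqref{eq:chain} are
\[
N=\sum_{i,j}(r_i+r_j)^2=2n|r|^2+2(\tr r)^2
\]
and
\begin{equation}\label{eq:E}
E=4w+\frac n3(1-s)D+\frac38sc^2D.
\end{equation}
By Lemma~\ref{lem:w}, all three terms of \(E\) are nonnegative.

\begin{proposition}\label{prop:lower}
We have \(\int_MN\geq(n+4)\int_ME\).
\end{proposition}

\begin{proof}
Fix a point. For \(i\neq j\), the three components \(h_{iijj}\), \(h_{ijij}\), \(h_{jiij}\) coincide. Thus, for any real matrix \((T_{ij})\),
\begin{equation}\label{eq:test}
\frac13|\nabla^2h|^2\geq\sum_{i\neq j}h_{iijj}^2+\frac13\sum_ih_{iiii}^2
\geq\sum_{i,j}\big(2h_{iijj}T_{ij}-T_{ij}^2\big)-2\sum_iT_{ii}^2.
\end{equation}
The second step uses \((h_{iijj}-T_{ij})^2\geq0\) and \((h_{iiii}-3T_{ii})^2\geq0\). We choose
\[
T_{ij}=V_{ij}-\frac{2}{n+4}(r_i+r_j),\qquad\text{where}\quad
V_{ij}=\varphi_i\lambda_j-\varepsilon\lambda_i\lambda_j-s\lambda_i.
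\]
The model matrix \(V\) has diagonal \(V_{ii}=r_i\), so \(T_{ii}=\frac n{n+4}r_i\). By \eqref{eq:hessians} and \eqref{eq:simons}, \(V\) has the same column and row sums as \((h_{iijj})\):
\[
\sum_iV_{ij}=0=\sum_ih_{iijj},\qquad \sum_jV_{ij}=-sn\lambda_i=\sum_jh_{iijj}.
\]
Hence \(\sum_{i,j}(h_{iijj}-V_{ij})(r_i+r_j)=0\), and \eqref{eq:test} becomes
\[
\frac13|\nabla^2h|^2\geq\sum_{i,j}\big(2h_{iijj}V_{ij}-V_{ij}^2\big)-\frac{4N+2n^2|r|^2}{(n+4)^2}.
\]
Since \(2n|r|^2\leq N\), we conclude that
\begin{equation}\label{eq:N-lower}
\frac N{n+4}\geq2\sum_{i,j}h_{iijj}V_{ij}-\sum_{i,j}V_{ij}^2-\frac13|\nabla^2h|^2.
\end{equation}

We evaluate the three terms on the right. By \eqref{eq:A-2B} and the definition of \(W\), we have \(-4B=Sf+(1+s-3c^2)D-W\). So \eqref{eq:hessians} and \eqref{eq:moments} give
\begin{align*}
2\sum_{i,j}h_{iijj}V_{ij}&=-4B+2(2c+\varepsilon)cD+2sD\\
&=Sf+(1+3s+c^2)D-W+\frac12sc^2D.
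\end{align*}
The three summands of \(V\) are mutually orthogonal matrices, so
\[
\sum_{i,j}V_{ij}^2=Sf+\varepsilon^2S^2+sD.
\]
Finally, \eqref{eq:PT} and \eqref{eq:A-2B} give
\[
\frac13|\nabla^2h|^2=Sf+sD-\frac n3(1-s)D.
\]
Insert these values in \eqref{eq:N-lower}, and then use \(S\leq2n\) and \eqref{eq:trace}:
\begin{align*}
\frac N{n+4}&\geq(1+s+c^2)D-Sf-W+\frac n3(1-s)D+\frac12sc^2D-\varepsilon^2S^2\\
&\geq E+w-W.
\end{align*}
By Lemma~\ref{lem:w}, the integral of \(w-W\) is nonnegative.
\end{proof}

\section{The algebraic estimate}\label{sec:algebra}

For the opposite inequality, we bound each term in Lemma~\ref{lem:cubic} by the quantities \(w\), \((1-s)D\) and \(sc^2D\) that make up \(E\).

\begin{proposition}\label{prop:upper}
We have \(\int_MN\leq(n+3)\int_ME\).
\end{proposition}

\begin{proof}
Let \(\psi=-\langle r,h\rangle\). By \eqref{eq:f}, \(\psi=sS\big(1+\frac12c^2\big)-f\), that is,
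\[
2n\psi=5w+(1-s)D.
\]
This identity is the reason for the choice of \(\varepsilon\). It shows that \(\psi\geq0\). Also \(\psi\leq2n\big(1+\frac12c^2\big)\), because \(f\geq0\) and \(sS\leq2n\). Hence
\begin{equation}\label{eq:psi}
\langle r,h\rangle^2\leq\Big(1+\frac12c^2\Big)\big[5w+(1-s)D\big].
\end{equation}

Apply Lemma~\ref{lem:cubic} with \(3a=\big(2+\frac s4\big)c\) and \(3b=1+2s\). Since \(0<s\leq1\),
\[
0<a^2+b\leq1+\frac9{16}c^2,\qquad
9(c-a)^2=\Big(1-\frac s4\Big)^2c^2\leq(1-s)c^2+\frac9{16}sc^2.
\]
Together with \eqref{eq:trace}, \eqref{eq:psi} and \(0\leq\int_MW\leq\int_Mw\), this gives \(\frac12\int_MN\leq\int_MF\), where
\begin{align*}
F={}&\frac14sc^2D+\Big(1+\frac12c^2\Big)\big[5w+(1-s)D\big]\\
&+\Big(1+\frac9{16}c^2\Big)\Big[3w+(1-s)c^2D+\frac9{16}sc^2D\Big].
\end{align*}
On the other hand, \eqref{eq:okumura} says that \(n\geq2+2c^2\), so
\[
\frac{n+3}2E\geq\Big(\frac52+c^2\Big)\Big[4w+\frac23(1+c^2)(1-s)D+\frac38sc^2D\Big].
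\]
Subtracting \(F\), we obtain
\begin{align*}
\frac{n+3}2E-F\geq{}&\Big(2-\frac3{16}c^2\Big)w+\Big(\frac23+\frac56c^2+\frac5{48}c^4\Big)(1-s)D\\
&+\Big(\frac18c^2+\frac{15}{256}c^4\Big)sD.
\end{align*}
The coefficients of \((1-s)D\) and \(sD\) are both at least \(\frac1{20}c^2(2+c^2)\). These two terms therefore add up to at least \(\frac1{20}c^2(2+c^2)D\), which is at least \(\frac14c^2w\) by Lemma~\ref{lem:w}. As \(\frac14>\frac3{16}\) and \(w\geq0\), we get \(F\leq\frac{n+3}2E\).
\end{proof}

\begin{proposition}\label{prop:rigidity}
Under the assumptions of Section~\ref{sec:identities}, \(S=2n\), \(f_3=0\) and \(h^3=3h\).
\end{proposition}

\begin{proof}
Since \(E\geq0\), Propositions~\ref{prop:lower} and~\ref{prop:upper} force \(\int_ME=\int_MN=0\). Each term of \eqref{eq:E} must then vanish, so \(s=1\) and \(c=0\). Now \eqref{eq:r} reads \(r=h^3-3h\), and \(N\equiv0\) gives \(r\equiv0\).
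\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to identify the hypersurface. We use Cartan's theorem \cite{Cartan} (see also \cite[Chapter~3]{CR}): a connected hypersurface of a sphere with three distinct constant principal curvatures is congruent to an open part of a tube around the standard \(\mathbb FP^2\subset\sphere^{3m+1}(1)\), where \(m=\dim_{\mathbb R}\mathbb F\in\{1,2,4,8\}\). The covering argument for embeddedness is the one given in \cite{GTYZ}.

\begin{proof}
Suppose that \(n<S\leq2n\). Apply Proposition~\ref{prop:rigidity} to \(M\), or to its connected two-sided double cover if \(M\) is one-sided. We obtain \(S=2n\), which proves the gap, and also \(h^3=3h\).

The eigenvalues of \(h\) thus lie in \(\{0,\pm\sqrt3\}\). Because \(\tr h=0\), the values \(\pm\sqrt3\) have a common multiplicity \(m\). Because \(6m=S=2n\), we have \(n=3m\), so \(0\) has multiplicity \(m\) as well. By Cartan's theorem, \(n\in\{3,6,12,24\}\), and \(x\) maps a neighborhood of each point into a minimal Cartan hypersurface. These hypersurfaces are compact, connected and real analytic, so two of them that share an open piece coincide. As \(M\) is connected, \(x(M)\) lies in a single one, say \(\Sigma\).

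The map \(x:M\to\Sigma\) is a local isometry between closed connected manifolds. It is therefore a covering, and in particular \(x(M)=\Sigma\). As a tube, \(\Sigma\) is an \(\sphere^m\)-bundle over \(\mathbb FP^2\). If \(n\neq3\), then \(m\geq2\), so \(\sphere^m\) and \(\mathbb FP^2\) are simply connected, and hence so is \(\Sigma\). The covering is then a diffeomorphism, and \(x\) is an embedding.

Conversely, if \(x(M)\) is a minimal Cartan hypersurface, then \(0\) and \(\pm\sqrt3\) are its principal curvatures, each of multiplicity \(\frac n3\), and \(S=2n\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cartan}
\'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem{CR}
T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, New York, 2015.

\bibitem{Chang}
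S. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in \(S^4\)}, J. Differential Geom. \textbf{37} (1993), 523--534.

\bibitem{Chen}
R. Chen, \emph{An improved second pinching theorem for minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2609.17586.

\bibitem{CLWY}
Q.-M. Cheng, F. Li, G. Wei and J. Yin, \emph{An improved result on Chern conjecture}, arXiv:2610.05276.

\bibitem{CWY}
Q.-M. Cheng, G. Wei and T. Yamashiro, \emph{Chern conjecture on minimal hypersurfaces}, arXiv:2104.14057.

\bibitem{CdCK}
S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{GTYZ}
J. Q. Ge, H. X. Tan, W. J. Yan and Y. H. Zhang, \emph{The second gap and rigidity in Chern's conjecture with constant cubic trace}, arXiv preprint, September 2026.

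\bibitem{Guan}
S. Guan, \emph{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.

\bibitem{HXZ}
C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in \(\sphere^5\)}, arXiv:2603.01181.

\bibitem{Lawson}
H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. (2) \textbf{89} (1969), 187--197.

\bibitem{LXXZ}
J. Li, H. Xu, Z. Xu and E. Zhao, \emph{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.

\bibitem{Munzner}
H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem{Okumura}
M. Okumura, \emph{Hypersurfaces and a pinching problem on the second fundamental tensor}, Amer. J. Math. \textbf{96} (1974), 207--213.

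\bibitem{PT}
C.-K. Peng and C.-L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{SY}
Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal hypersurfaces in a unit sphere}, Commun. Contemp. Math. \textbf{9} (2007), 183--200.

\bibitem{YC}
H. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal hypersurfaces}, Math. Z. \textbf{227} (1998), 377--390.

\end{thebibliography}

\end{document}
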